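\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\kH}{\mathscr H}
\newcommand{\kB}{\mathscr B}
\newcommand{\kM}{\mathscr M}
\newcommand{\kN}{\mathscr N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ran}{\operatorname{ran}}

\title[Strong convergence of the normalized power sequence]{On the strong convergence of the normalized power sequence: a Haagerup--Schultz theorem beyond finite traces}
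\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an operator in a semifinite von Neumann algebra, for instance in $\kB(\kH)$. We prove that $|A^n|^{1/n}$ converges strongly whenever the Moore--Penrose inverse of $z-A$ satisfies an integrability condition of $\log\log$ type. The condition is automatic for a finite trace, where the result is the Haagerup--Schultz limit theorem. In $\kB(\kH)$ it allows non-zero Fredholm index, and it holds for every Toeplitz operator whose symbol is H\"older continuous with exponent greater than $\frac12$. Towards a question of Nayak and Shekhawat, we also characterize strong convergence for arbitrary operators, and show that it is equivalent to weak convergence on the whole similarity orbit. Finally, we construct a rank-one perturbation of a normal operator for which even weak convergence fails.
\end{abstract}

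\maketitle

\section{Introduction}

Let $A$ be a bounded operator on a complex Hilbert space $\kH$. The positive operators $|A^n|^{1/n}=(A^{*n}A^n)^{1/2n}$ form the \emph{normalized power sequence} of $A$. Their norms tend to the spectral radius, and it is natural to ask when the operators themselves converge.

Convergence in norm was proved for matrices by Nayak \cite{N}, for compact operators by Bhat and Bala \cite{BB}, and for spectral operators and Riesz operators by Nayak and Shekhawat \cite{NS,NS2}. Dykema, Noles and Zanin \cite{DNZ} related it to decomposability in finite von Neumann algebras. It already fails for the backward shift. For the strong operator topology (SOT), the central result is the following.

\medskip
\noindent\textbf{Haagerup--Schultz theorem} (see \cite[Theorem 8.1]{HS}).
\textsl{If $A$ lies in a von Neumann algebra with a faithful normal finite trace, then its normalized power sequence converges in SOT.}
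\medskip

The proof in \cite{HS} rests on free probability. For invertible operators, Bowen, Hayes and Lin \cite{BHL} gave a proof by non-positive curvature, which allows an infinite trace when $\log|A|$ is square integrable. In $\kB(\kH)$ the sequence is increasing for hyponormal operators \cite{FY}, but there are weighted shifts for which it diverges even in the weak operator topology (WOT); see \cite[Example 8.4]{HS} and \cite[Example 3.12]{BB}. Its weak cluster points are studied in \cite{JY}. At the end of \cite{NS}, Nayak and Shekhawat ask whether something more general than spectrality is responsible for convergence, and for which operators convergence holds in each of the three topologies. This article treats SOT and WOT.

Our main result traces strong convergence to a very mild bound on a generalized resolvent. Let $\kM\subseteq\kB(\kH)$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. For $T\in\kM$, let $T^\dagger$ be its possibly unbounded Moore--Penrose inverse, and put
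\[
L(T):=\int_0^1\log^+\mu_t(T^\dagger)\ud t,
\]
where $\mu_t$ denotes the generalized singular numbers. We set $L(T):=\infty$ if $T^\dagger$ is not $\tau$-measurable. For $\kB(\kH)$ with its usual trace, $L(T)=\log^+\|T^\dagger\|$, which is finite exactly when $T$ has closed range.

\begin{definition}\label{def:tame}
A point $\lambda\in\C$ is \emph{tame} for $A\in\kM$ if at least one of the following holds.
\begin{itemize}
\item[(T1)] On some neighbourhood of $\lambda$, the function $z\mapsto L(z-A)$ has a measurable majorant $\Lambda$ such that $(\log^+\Lambda)^p$ is area integrable for some $p>1$.
\item[(T2)] $\kM=\kB(\kH)$, and either $A$ has Bishop's property $(\beta)$ at $\lambda$, or $A^*$ has it at $\bar\lambda$.
\end{itemize}
The points that are not tame form a compact subset $\Sigma(A)$ of the spectrum.
\end{definition}

\noindent\textbf{The Main Result} (see Theorem \ref{thm:main}).
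\textsl{Suppose that each connected component of $\Sigma(A)$ lies on a circle centred at the origin, possibly of radius zero. Then $|A^n|^{1/n}$ converges in SOT. The spectral subspace of the limit for the interval $[0,\lambda]$ is
\[
\bigcap_{s>\lambda}\overline{\{x\in\kH:\limsup_n\|A^nx\|^{1/n}\le s\}}.
\]}

For a finite trace the hypothesis always holds, so we recover the convergence theorem of \cite{HS}, by a short argument that does not use free probability. In $\kB(\kH)$ the result covers all restrictions and quotients of spectral operators, all compact perturbations of isometries, and all Toeplitz operators with $C^\alpha$ symbol, $\alpha>\frac12$ (Corollary \ref{cor:classes}). In the last class, both $A$ and $A^*$ may have open sets of eigenvalues.

We complement this with an exact criterion. For $r>0$, following \cite{HS}, let
\begin{align*}
\cE_r&:=\{x:\ \exists\,x_n\to x\text{ with }\limsup\|A^nx_n\|^{1/n}\le r\},\\
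\cF_r&:=\{y:\ \exists\,y_n\text{ with }A^{*n}y_n\to y\text{ and }\limsup\|y_n\|^{1/n}\le 1/r\}.
\end{align*}

\noindent\textbf{A characterization} (see Theorem \ref{thm:char}).
\textsl{For every $A\in\kB(\kH)$, the following are equivalent:
\begin{itemize}
\item[(i)] the normalized power sequence of $A$ converges in SOT;
\item[(ii)] $\cE_s^\perp\subseteq\cF_r$ whenever $0<r<s$;
\item[(iii)] the normalized power sequence of every operator similar to $A$ converges in WOT.
\end{itemize}}
\medskip

Weak convergence for $A$ alone does not imply strong convergence (Proposition \ref{prop:weak}). Hence it is not a similarity invariant, and no condition on spectra or local spectra can characterize it. Our last result shows how little is needed to destroy convergence. In \cite{NS2}, norm convergence is shown to fail for a rank-one perturbation of a unitary operator; by the main result, SOT convergence survives there. In Theorem \ref{thm:rankone} we construct a rank-one perturbation of a normal operator for which even WOT convergence fails.

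Several ingredients are borrowed. The equivalence of (i) and (ii) is elementary, and abstracts the final step of the proof of \cite[Theorem 8.1]{HS}. Duality between spectral subspaces of $A$ and $A^*$ goes back to Bishop \cite{Bi}, and is standard when one of the two operators has property $(\beta)$ everywhere \cite{LN}. Lyubich and Matsaev \cite{LM} used $\log\log$ conditions on the ordinary resolvent, and we use the underlying function theory in the form given by Domar \cite{Do}. The new points are the use of $(z-A)^\dagger$ to estimate a pairing of two approximate resolvents, and the maximal inequality of Section 3, which lets us integrate that pairing along a contour.

\section{Preliminaries}

\noindent\textbf{Notations.}
We write $\D_r$ for the closed disc of radius $r$ about $0$, $\T$ for the unit circle, and $\sigma_r$ for normalized arc length on $\partial\D_r$. For the operator $A$ under discussion,
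\[
H_n:=|A^n|^{1/n},\qquad E_n(t):=1_{[0,t]}(H_n).
\]
By the spectral theorem,
\begin{equation}\label{eq:layer}
H_nx=\int_0^{\|A\|}(I-E_n(t))x\ud t\qquad(x\in\kH).
\end{equation}

The operator $A$ has \emph{property $(\beta)$ at $\lambda$} if the following holds for every open subset $V$ of some neighbourhood of $\lambda$: whenever $f_n:V\to\kH$ are analytic and $(z-A)f_n(z)\to0$ locally uniformly, also $f_n\to0$ locally uniformly.

We use the following standard facts on the algebra of $\tau$-measurable operators; see \cite{FK}. Multiplication is continuous for convergence in measure, and $X_n\to0$ in measure if and only if $\mu_t(X_n)\to0$ for all $t>0$. Moreover,
\begin{equation}\label{eq:mu}
\mu_{s+t}(XY)\le\mu_s(X)\mu_t(Y),\qquad \mu_t(X)\le t^{-1/2}\|X\|_2,
\end{equation}
and $\tau(h(|X|))=\int_0^\infty h(\mu_t(X))\ud t$ for continuous increasing $h$ with $h(0)=0$. If $T^\dagger$ is $\tau$-measurable, then $TT^\dagger T=T$. If $TGT=T$ with $G$ bounded, then $\|T^\dagger\|\le\|G\|$.

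Let $\phi$ be an analytic function with values in a von Neumann algebra with a finite trace. Differentiating under the trace gives
\begin{equation}\label{eq:subh}
\partial\bar\partial\,\tau\log(I+\phi^*\phi)
=\tau\big((I+\phi^*\phi)^{-1}\phi'^*(I+\phi\phi^*)^{-1}\phi'\big)\ge0.
\end{equation}
So $\tau\log(I+\phi^*\phi)$ is subharmonic. On a connected domain, the decreasing limit $\tau\log|\phi|=\lim_{\delta\downarrow0}\frac12\tau\log(\delta+\phi^*\phi)$ is therefore subharmonic or identically $-\infty$ (cf.\ \cite{Br}).

\begin{lem}\label{lem:EF}
Let $r>0$. Then $x\in\cE_r$ if and only if $E_n(t)x\to x$ for all $t>r$. Also, $y\in\cF_r$ if and only if $E_n(t)y\to0$ for all $0<t<r$. In particular, $\cE_r$ and $\cF_r$ are closed subspaces, $\cE_r=\bigcap_{s>r}\cE_s$, and $\cE_r\perp\cF_s$ for $r<s$.
\end{lem}

\begin{proof}
The forward implications follow from
\[
\|(I-E_n(t))v\|\le t^{-n}\|A^nv\|,\qquad \|E_n(t)A^{*n}v\|\le t^n\|v\|.
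\]
For the first converse, take $x_n=E_n(t_n)x$ with $t_n\downarrow r$ sufficiently slowly. For the second, take $y_n=A^n|A^n|^{-2}(I-E_n(t_n))y$ with $t_n\uparrow r$ sufficiently slowly. Then $A^{*n}y_n=(I-E_n(t_n))y$ and $\|y_n\|\le t_n^{-n}\|y\|$.
\end{proof}

The next lemma is a form of Domar's theorem \cite{Do}. We include his argument.

\begin{lem}\label{lem:domar}
Let $u_n\ge0$ be continuous subharmonic functions on an open set $V\subseteq\C$. Suppose that $u_n\to0$ and $u_n\le\Lambda$ almost everywhere, where $(\log^+\Lambda)^p$ is integrable on $V$ for some $p>1$. Then $u_n\to0$ locally uniformly.
\end{lem}

\begin{proof}
Fix $u=u_n$. Let $l_k$ be the area of $\{2^{k-1}\le u<2^{k+1}\}$, and put $R_k=2\sqrt{l_k}+2^{-k}$. The sum $\sum_{k\ge2}k^pl_k$ is bounded independently of $n$. By the Cauchy--Schwarz inequality, $\sum_{k\ge j}R_k\to0$ as $j\to\infty$, uniformly in $n$.

Suppose that $u(z)\ge2^k$ and $z+\D_{R_k}\subseteq V$. Then $u\ge2^{k+1}$ somewhere on this disc, since otherwise the mean value inequality would give
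\[
2^k\le2^{k-1}+2^{k+1}l_k/(\pi R_k^2)<2^k.
\]
Iterate this, and recall that $u$ is bounded on compact sets. It follows that $u(z)<2^j$ whenever $\operatorname{dist}(z,\C\setminus V)>\sum_{k\ge j}R_k$. So the $u_n$ are locally uniformly bounded. Bounded convergence and the mean value inequality finish the proof.
\end{proof}

\section{A maximal inequality}

The measure topology is in general not locally convex. A function whose values are all small in measure may thus have a large integral. The next theorem excludes this for analytic functions with a small logarithmic mean, by producing one projection that works on a whole disc.

\begin{thm}\label{thm:max}
Let $\kN$ be a von Neumann algebra with a faithful normal finite trace $\tau$, and let $\phi$ be an $\kN$-valued function analytic near $\D_1$. Then there is a projection $e\in\kN$ such that
\[
\sup_{|z|\le1/4}\|\phi(z)e\|\le2,\qquad
\tau(I-e)\le3\int_\T\tau\log(I+\phi^*\phi)\ud\sigma_1.
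\]
\end{thm}

\begin{proof}
Define positive matrices $T_n,K_n\in M_n(\kN)$, with indices $0\le j,k<n$, by
\begin{align*}
(T_n)_{jk}&=\int\zeta^{k-j}\phi(\zeta)^*\phi(\zeta)\ud\sigma_1(\zeta),\\
(K_n)_{jk}&=2^{-j-k}\int\zeta^{k-j}\phi(\zeta/2)^*\phi(\zeta/2)\ud\sigma_1(\zeta).
\end{align*}
At a vector $(v_k)$, their quadratic forms are the means of $\|\phi(z)\sum_kz^kv_k\|^2$ over the circles of radii $1$ and $\frac12$. Hence $K_n\le T_n$.

Let $\tau_n$ be the unnormalized trace on $M_n(\kN)$, and write $D(X)=\tau_n\log(I+X)$ for $X\ge0$. If $X'$ is obtained from $X$ by deleting one row and the corresponding column, then multiplicativity of the Fuglede--Kadison determinant \cite{FuK} gives
\[
D(X)-D(X')=\tau\log S(I+X).
\]
Here $S(I+X)\in\kN$ is the Schur complement at the deleted index. It is increasing in $X$, and in particular it is at least $I$.

Deleting the first index turns $K_{n+1}$ into $\frac14K_n$ and $T_{n+1}$ into $T_n$. Deleting the last index turns $K_{n+1}$ into $K_n$. Therefore
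\begin{equation}\label{eq:schur}
D(K_n)-D(\tfrac14K_n)\le D(K_{n+1})-D(\tfrac14K_n)\le D(T_{n+1})-D(T_n).
\end{equation}

Put $e=1_{[0,1]}(K_1)$. Since $K_1$ is the first diagonal entry of $K_n$, the projections $(I-e)\oplus0$ and $1_{[0,1]}(K_n)$ have zero meet. Thus $\tau(I-e)\le\tau_n(1_{(1,\infty)}(K_n))$. The function $\log(1+t)-\log(1+t/4)$ is non-negative for $t\ge0$, and exceeds $\log\frac85>\frac13$ for $t>1$. So \eqref{eq:schur} yields
\[
\tau(I-e)\le3\big(D(T_{n+1})-D(T_n)\big)\qquad(n\ge1).
\]
Average over $n$, and use Szeg\H o's first limit theorem,
\[
\tfrac1nD(T_n)\longrightarrow\int\tau\log(I+\phi^*\phi)\ud\sigma_1 .
\]
Its usual proof applies here. For the Toeplitz matrices of a trigonometric polynomial $w$, direct expansion gives $\tau_n(T_n(w)^k)=n\int\tau(w^k)\ud\sigma_1+O(1)$. One then approximates the symbol and the logarithm uniformly. This proves the bound on $\tau(I-e)$.

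Finally, if $\phi=\sum a_kz^k$, then $K_1=\sum4^{-k}a_k^*a_k$. Hence $\|a_ke\|\le2^k$, and $\|\phi(z)e\|\le2$ for $|z|\le\frac14$.
\end{proof}

\section{Strong convergence of the normalized power sequence}

We begin with the characterization, since the main result is proved by verifying its second condition.

\begin{thm}\label{thm:char}
For $A\in\kB(\kH)$, the following are equivalent.
\begin{itemize}
\item[(i)] $|A^n|^{1/n}$ converges in SOT.
\item[(ii)] $\cE_s^\perp\subseteq\cF_r$ whenever $0<r<s$.
\item[(iii)] $|SA^nS^{-1}|^{1/n}$ converges in WOT for every invertible $S\in\kB(\kH)$.
\end{itemize}
In that case, for $r>0$, the spectral subspace of the limit in (i) for $[0,r]$ is $\cE_r$.
\end{thm}

\begin{proof}
\textsl{(i)$\Rightarrow$(ii).} If $H_n\to K$ in SOT, then $h(H_n)\to h(K)$ in SOT for every continuous $h$. By Lemma \ref{lem:EF}, $\ran1_{[0,s]}(K)\subseteq\cE_s$ and $\ran1_{[r,\infty)}(K)\subseteq\cF_r$. This gives (ii).

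\smallskip
\noindent\textsl{(ii)$\Rightarrow$(i).} Let $F_t$ be the projection onto $\cE_t$. This family is increasing and right-continuous. For $r<t<s$, Lemma \ref{lem:EF} and (ii) give $E_n(t)F_r\to F_r$ and $E_n(t)(I-F_s)\to0$ in SOT. Hence $E_n(t)x\to F_tx$ at every continuity point $t>0$ of the increasing function $t\mapsto\|F_tx\|$. By \eqref{eq:layer},
\[
H_nx\to\int_0^{\|A\|}(I-F_t)x\ud t .
\]
This proves (i) and identifies the limit.

\smallskip
\noindent\textsl{(ii)$\Rightarrow$(iii).} Replacing $A$ by $SAS^{-1}$ replaces $\cE_s$ by $S\cE_s$ and $\cF_r$ by $(S^*)^{-1}\cF_r$. So (ii), and with it (i), passes to $SAS^{-1}$.

\smallskip
\noindent\textsl{(iii)$\Rightarrow$(i).} Fix $x\in\kH$. For $t>0$, put $w_n(t)=|A^n|^2(t^{2n}+|A^n|^2)^{-1}x$. The functional calculus gives
\begin{equation}\label{eq:int}
\int_0^\infty w_n(t)\ud t=c_nH_nx,\qquad c_n:=\int_0^\infty\frac{\ud t}{1+t^{2n}}\to1 .
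\end{equation}
The quadratic function $\Psi_{n,t}(u)=\|u\|^2+t^{-2n}\|A^n(x-u)\|^2$ attains its minimum $\langle w_n(t),x\rangle$ at $u=w_n(t)$. At any $u$, it exceeds this minimum by at least $\|u-w_n(t)\|^2$. For a projection $Q$, let
\[
J_n(Q)=\int_0^\infty\min_u\big(\Psi_{n,t}(u)+\|Qu\|^2\big)\ud t,\qquad
\omega_n(Q)=\int_0^\infty\|Qw_n(t)\|^2\ud t.
\]
Since $\|u-w\|^2+\|Qu\|^2\ge\frac12\|Qw\|^2$, we have
\begin{equation}\label{eq:J}
\tfrac12\omega_n(Q)\le J_n(Q)-J_n(0)\le\omega_n(Q).
\end{equation}
Let $S=(I+Q)^{1/2}$. Apply \eqref{eq:int} and the minimum formula to $SAS^{-1}$ and $Sx$. Using $I\le S^2\le2I$ and rescaling $t$, we get
\[
J_n(Q)\le c_n\big\langle|SA^nS^{-1}|^{1/n}Sx,Sx\big\rangle\le2^{1/2n}J_n(Q).
\]
Thus (iii) implies that $J_n(Q)$ converges for every projection $Q$.

Suppose that $H_nx$ does not converge in norm. As it converges weakly, it is not relatively compact. So there is $\delta>0$ such that $\limsup_n\|(I-P)H_nx\|>\delta$ for every finite-rank projection $P$. The part of the integral in \eqref{eq:int} with $t>\|A\|+1$ tends to zero. By the Cauchy--Schwarz inequality, for every such $P$,
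\[
\limsup_n\omega_n(I-P)>c:=\delta^2/(\|A\|+1).
\]
Inductively, we find $n_1<n_2<\cdots$ and mutually orthogonal finite-rank projections $Q_k$ with $\omega_{n_k}(Q_k)>c$.

The numbers $\omega_n(I)\le J_n(0)$ are bounded. By Rosenthal's lemma \cite[Lemma I.4.1]{DU}, we may pass to a subsequence so that $\sum_{j\ne k}\omega_{n_k}(Q_j)<c/4$ for all $k$. Take $Q=\sum_{j\text{ even}}Q_j$. By \eqref{eq:J}, the difference $J_{n_k}(Q)-J_{n_k}(0)$ is greater than $c/2$ for even $k$ and less than $c/4$ for odd $k$. This contradicts its convergence.
\end{proof}

\begin{thm}\label{thm:main}
Let $\kM\subseteq\kB(\kH)$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $A\in\kM$. Suppose that $|z|$ is constant on each connected component of $\Sigma(A)$. Then $|A^n|^{1/n}$ converges in SOT to a positive operator $K$, and for $\lambda\ge0$,
\[
\ran1_{[0,\lambda]}(K)=\bigcap_{s>\lambda}\overline{\{x\in\kH:\limsup_n\|A^nx\|^{1/n}\le s\}}.
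\]
\end{thm}

\begin{proof}
Fix $0<r<s$, and consider the linear manifolds
\begin{align*}
\cX_s&=\Big\{x:\sum_{k\ge0}s^{-2k}\|A^kx\|^2<\infty\Big\}\subseteq\cE_s,\\
\cY_r&=\Big\{y_0:\ \exists\,(y_k)\text{ with }y_k=A^*y_{k+1},\ \sum_{k\ge0}r^{2k}\|y_k\|^2<\infty\Big\}\subseteq\cF_r.
\end{align*}
Both are invariant under the commutant of $\kM$. So the projections $P$ onto $\cY_r^\perp$ and $P'$ onto $\cX_s^\perp$ belong to $\kM$. We shall prove that
\begin{equation}\label{eq:goal}
P'P=0 .
\end{equation}
This suffices. Indeed, it gives $\cE_s^\perp\subseteq\cX_s^\perp\subseteq\overline{\cY_r}\subseteq\cF_r$, so Theorem \ref{thm:char} applies. For $0<r'<r$ it also gives $\cE_{r'}\subseteq\cY_r^\perp\subseteq\overline{\cX_s}\subseteq\cE_s$, which yields the formula for the spectral subspaces.

Fix a non-zero projection $q\in\kM$ with $\tau(q)<\infty$, and put $X=Pq$ and $X'=qP'$. By semifiniteness, it is enough to show that $X'X=0$.

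\medskip
\noindent\textsl{Observation 1:} There are polynomials $f_n$ in $1/z$, without constant term and with coefficients in $\kM q$, and polynomials $g_m$ in $z$, with coefficients in $q\kM$, such that
\[
d_n(z):=X-(z-A)f_n(z)\to0,\qquad d'_m(z):=X'-g_m(z)(z-A)\to0
\]
in $\|\cdot\|_2$. The first convergence is locally uniform on $\{|z|>r\}\cup\{\infty\}$, and the second on $\{|z|<s\}$.

\smallskip
\noindent\textsl{Proof of Observation 1:} Consider the Hilbert space of series $\sum_{k\ge0}v_kz^{-k}$, where $v_k\in L^2(\kM,\tau)$, with squared norm $\sum r^{-2k}\|v_k\|_2^2$. A continuous functional on it has the form $\sum\langle v_k,Y_k\rangle$ with $\sum r^{2k}\|Y_k\|_2^2<\infty$. If it vanishes on $(z-A)z^{-k-1}v$ for all $k\ge0$ and $v\in\kM\cap L^2$, then $Y_k=A^*Y_{k+1}$.

As a left $\kM$-module, $L^2(\kM,\tau)$ embeds in a multiple of $\kH$. Each coordinate of $Y_0$ then lies in $\cY_r$, so $PY_0=0$. Hence the functional vanishes on the constant $X$. Thus $X$ is a limit of finite sums of the series $(z-A)z^{-k-1}v$. Multiplying on the right by $q$ gives the $f_n$.

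Next use series $\sum v_kw^k$ with squared norm $\sum s^{2k}\|v_k\|_2^2$. A functional vanishing on all $(w-A^*)w^kv$ has coefficients $Y_k=A^kY_0$ with $\sum s^{-2k}\|Y_k\|_2^2<\infty$, so $P'Y_0=0$. As before, we obtain polynomials $\tilde g_m$ over $\kM q$ with $(w-A^*)\tilde g_m(w)\to P'q$. Put $g_m(z)=\tilde g_m(\bar z)^*$. \hfill$\square$

\medskip
No component of the compact set $\Sigma=\Sigma(A)$ meets both $\D_r$ and $\{|z|\ge s\}$. Hence some relatively clopen subset $\Sigma_0$ of $\Sigma$ contains $\Sigma\cap\D_r$ and lies in $\{|z|<s\}$. Choose a cycle $\Gamma$ surrounding $\D_r\cup\Sigma_0$ in the open set $\{|z|<s\}\setminus(\Sigma\setminus\Sigma_0)$. It lies in the annulus $r<|z|<s$, consists of tame points, and has winding number one about $0$.

By the definitions,
\[
X'f_n=d'_mf_n+g_mX-g_md_n .
\]
The coefficient of $1/z$ in $f_n$ is $X-d_n(\infty)$, and $g_m$ is entire. Integration therefore gives
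\[
2\pi i\,X'\big(X-d_n(\infty)\big)=\int_\Gamma d'_mf_n\ud z-\int_\Gamma g_md_n\ud z.
\]
Choose $m=m(n)\ge n$ so large that the first integral has $\|\cdot\|_2$-norm less than $1/n$. Put $\phi_n=g_{m(n)}d_n$. This function is analytic on $\C\setminus\{0\}$, with values in the finite algebra $q\kM q$, and
\begin{equation}\label{eq:contour}
\int_\Gamma\phi_n\ud z\longrightarrow-2\pi i\,X'X\quad\text{in }\|\cdot\|_2 .
\end{equation}

\medskip
\noindent\textsl{Observation 2:} Every $\lambda\in\Gamma$ is the centre of an open disc $U$ with the following property. For each $\varepsilon>0$ there are projections $e_n\le q$ in $\kM$ such that $\tau(q-e_n)\to0$ and $\sup_U\|\phi_ne_n\|\le2\varepsilon$ for all large $n$.

\smallskip
\noindent\textsl{Proof of Observation 2:} Write $m=m(n)$. For every $k$,
\begin{equation}\label{eq:factor}
g_m(d_n-d_k)=g_m(z-A)(f_k-f_n)=(X'-d'_m)(f_k-f_n).
\end{equation}
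In the annulus, the left side tends to $\phi_n$ in $\|\cdot\|_2$ as $k\to\infty$.

Suppose first that (T2) holds, so that $q$ has finite rank. If $A$ has $(\beta)$ at $\lambda$, then $(f_n)$ is uniformly Cauchy near $\lambda$. By \eqref{eq:factor}, $\phi_n\to0$ uniformly there. If $A^*$ has $(\beta)$ at $\bar\lambda$, then $(g_m)$ is uniformly Cauchy near $\lambda$, hence bounded, and again $\phi_n=g_md_n\to0$ uniformly. In both cases take $e_n=q$.

Now suppose that (T1) holds on an open disc $V$ about $\lambda$ whose closure lies in the annulus. For almost every $z\in V$ we have $L(z-A)<\infty$. At such a point, substitute $z-A=(z-A)(z-A)^\dagger(z-A)$ in the middle term of \eqref{eq:factor}. Letting $k\to\infty$, in measure, we get
\[
\phi_n(z)=\big(X'-d'_m(z)\big)\,(z-A)^\dagger\,d_n(z).
\]
Put $\delta_n=3\sup_V\|X'-d'_m\|_2\|d_n\|_2$, which tends to $0$. By \eqref{eq:mu},
\[
u_n(z):=\tau\log\big(q+\varepsilon^{-2}\phi_n(z)^*\phi_n(z)\big)
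\le\int_0^{\tau(q)}\log\Big(1+\frac{\delta_n^2\,\mu_{t/3}((z-A)^\dagger)^2}{\varepsilon^2t^2}\Big)\ud t,
\]
where the first logarithm is taken in $q\kM q$. Once $\delta_n\le\varepsilon$, the integrand is at most $\log(1+t^{-2})+2\log^+\mu_{t/3}((z-A)^\dagger)$. Since $\mu_t$ decreases in $t$, it follows that $u_n\le C(1+\Lambda)$ almost everywhere, with $C$ depending only on $\tau(q)$. By dominated convergence, $u_n\to0$ almost everywhere.

The $u_n$ are subharmonic by \eqref{eq:subh}. Lemma \ref{lem:domar} shows that $u_n\to0$ uniformly on the disc concentric with $V$ of half its radius. Apply Theorem \ref{thm:max} to $\phi_n/\varepsilon$ on this disc. This gives the projections $e_n$, with $U$ the disc of one eighth of the radius of $V$. \hfill$\square$

\medskip
Cover $\Gamma$ by finitely many of the discs $U$. Given $\varepsilon>0$, let $e_n$ be the meet of the corresponding projections. Then $\tau(q-e_n)\to0$, and for large $n$,
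\[
\Big\|\Big(\int_\Gamma\phi_n\ud z\Big)e_n\Big\|\le2\varepsilon\operatorname{length}(\Gamma).
\]
As $\varepsilon$ is arbitrary, $\int_\Gamma\phi_n\ud z\to0$ in measure. By \eqref{eq:contour}, $X'X=0$, and \eqref{eq:goal} follows.
\end{proof}

\begin{cor}\label{cor:classes}
The hypothesis of Theorem \ref{thm:main} holds, and $|A^n|^{1/n}$ converges in SOT, in each of the following cases.
\begin{itemize}
\item[(i)] $A\in\kM$ and $\mu_t(A)\to0$ as $t\to\infty$. This includes every $A\in\kM$ when $\tau$ is finite.
\item[(ii)] $A$ or $A^*$ has property $(\beta)$. This includes all restrictions and quotients of spectral operators.
\item[(iii)] $|z|$ is constant on each component of the set where $z-A$ is not semi-Fredholm. This includes all compact perturbations of isometries.
\item[(iv)] $A$ is a Toeplitz operator $T_\varphi$ on $H^2$ with $\varphi\in C^\alpha(\T)$, $\frac12<\alpha\le1$.
\end{itemize}
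\end{cor}

\begin{proof}
\textsl{Proof of (i).} For $\varepsilon>0$, the projection $q=1_{(\varepsilon,\infty)}(|A|)$ has finite trace, and $A_0=A(I-q)$ has norm at most $\varepsilon$. For $|z|>\varepsilon$, put $Y(z)=(z-A_0)^{-1}Aq$ and $b(z)=q-qY(z)\in q\kM q$. Since $b(\infty)=q$, the function $\tau\log|b|$ is subharmonic, hence locally integrable. Where it is finite, $b$ has a measurable inverse affiliated with $q\kM q$, and
\[
(z-A)^{-1}=(I+Yb^{-1})(z-A_0)^{-1}.
\]
So locally $L(z-A)\le C+\tau\log^+|b^{-1}|\le C'-\tau\log|b(z)|$. Thus (T1) holds for $|\lambda|>\varepsilon$, and $\Sigma(A)\subseteq\{0\}$.

\smallskip
In the remaining cases we take $\kM=\kB(\kH)$.

\smallskip
\noindent\textsl{Proof of (ii).} Here (T2) holds everywhere. Spectral operators and their adjoints have $(\beta)$, and $(\beta)$ passes to restrictions; see \cite[Chapter 1]{LN}.

\smallskip
\noindent\textsl{Proof of (iii).} Let $\lambda-A$ be semi-Fredholm. By Kato's decomposition (see \cite{Mu}), it is similar to the direct sum of a nilpotent matrix and an operator $T$ for which $\|(w+T)^\dagger\|$ is bounded for small $w$. Hence $\|(z-A)^\dagger\|\le C|z-\lambda|^{-k}$ near $\lambda$, for some $k$. So (T1) holds at $\lambda$.

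\smallskip
\noindent\textsl{Proof of (iv).} Let $z\notin\varphi(\T)$ range over a bounded set, and put $d=\min\{1,\operatorname{dist}(z,\varphi(\T))\}$. Let $v(\theta)$ be a continuous branch of $\log(z-\varphi(e^{i\theta}))$ with $|\operatorname{Im}v(0)|\le\pi$. Then
\[
|v(\theta)-v(\theta')|\le C|\theta-\theta'|^\alpha/d\quad\text{when }|\theta-\theta'|\le cd^{1/\alpha}.
\]
Adding these estimates over consecutive intervals, we can write $z-\varphi=\zeta^ke^u$ with $k\in\mathbb Z$ and $|k|+\|u\|_{C^\alpha}\le Cd^{-2}$. By Bernstein's theorem on absolutely convergent Fourier series, the analytic and co-analytic parts $u_\pm$ of $u$ satisfy $\|u_\pm\|_\infty\le Cd^{-2}$. In the factorization
\[
z-T_\varphi=T_{e^{u_-}}T_{\zeta^k}T_{e^{u_+}},
\]
the middle factor is a partial isometry, and the other two have inverses $T_{e^{-u_\mp}}$. Hence $L(z-T_\varphi)\le Cd^{-2}$.

The curve $\varphi(\T)$ is covered by $O(\delta^{-1/\alpha})$ discs of radius $\delta$. Its $\delta$-neighbourhood thus has area $O(\delta^{2-1/\alpha})$, and $(\log(1/d))^2$ is integrable. So (T1) holds everywhere.
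\end{proof}

\section{Two examples of non-convergence}

\begin{prop}\label{prop:weak}
There is an operator whose normalized power sequence converges in WOT but not in SOT. Consequently, convergence in WOT is not invariant under similarity.
\end{prop}

\begin{proof}
For $k\ge1$ and $\omega\in[0,1]$, let $\pi_k(\omega)=(2+\cos(\omega\log k))^k$. Differentiation in $k$ shows that $|\log(\pi_{k+1}/\pi_k)|\le1+\log3$. So
\[
A(\delta_k\otimes h)=\delta_{k+1}\otimes(\pi_{k+1}/\pi_k)h
\]
defines a bounded operator on $\ell^2(\N)\otimes L^2[0,1]$. On the $k$th summand, $H_n$ is multiplication by
\[
(\pi_{n+k}/\pi_k)^{1/n}=2+\cos(\omega\log n)+o(1),
\]
with an error uniform in $\omega$. By the Riemann--Lebesgue lemma, $H_n\to2I$ and $H_n^2\to\frac92I$ in WOT. So the convergence is not strong. The last assertion follows from Theorem \ref{thm:char}.
\end{proof}

\begin{thm}\label{thm:rankone}
There are a normal operator $N$, whose spectrum has area zero, and a rank-one operator $R_0$, such that the normalized power sequence of $N+R_0$ does not converge in WOT.
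\end{thm}

\begin{proof}
Let $J$ be the segment $[-i,i]$ with length measure. A \emph{model} is a pair $(\mu,c)$, where $\mu$ is a probability measure on $\{1\le|\zeta|\le2\}$ and $c\in L^2(\mu)$ has norm at most $2$. On $\kH=L^2(J)\oplus L^2(\mu)$, define
\[
Af=(1+\zeta)f+\Big(\int fc\ud\mu\Big)\mathbf 1,\qquad x=0\oplus\zeta^{-1},\qquad\Phi_n=\langle H_nx,x\rangle .
\]
Here $\mathbf 1$ equals $1$ on both summands. Thus $A$ is a rank-one perturbation of a normal operator, and $\|A\|\le3+2\sqrt3<7$.

We say that models converge if the measures $\mu$, $c\mu$ and $|c|^2\mu$ converge weak-$*$. For a word $W$ in $A$ and $A^*$, the number $\langle Wx,x\rangle$ is a fixed polynomial in integrals of continuous functions against these measures and their conjugates. By polynomial approximation of $t^{1/2n}$ on $[0,7^{2n}]$, each $\Phi_n$ is continuous in the model. We shall alternate between models in which $\Phi_n$ is eventually large and models in which it is eventually small.

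Let $B_{\rho,m}(z)=z^m/(z^m-\rho^m)$. Let $R$ be a finite, possibly empty, product of such functions with distinct radii in $(1,2)$. Put
\[
\alpha_R=-\sum_a(\operatorname{Res}_aR)\,\delta_a,
\]
the sum being over the poles of $R$. If $R$ has no pole in $\D_\rho$, then partial fractions and Cauchy's formula give
\begin{equation}\label{eq:cauchy}
\int\frac{\ud(\alpha_R-\zeta R\sigma_\rho)(\zeta)}{z-\zeta}=(1-R(z))+R(z)=1\qquad(|z|<\rho).
\end{equation}

Let $\gamma$ be the positively oriented boundary of the right half of $\D_1$. It consists of $J$ and a half-circle, whose indicator on $\T$ we denote by $\chi$. Call a model \emph{fast} if $\|c\|<2$ and the following two conditions hold.
\begin{itemize}
\item[(F1)] For some $R$ as above, $\mu=\nu+\beta\sigma_1$ and $c\mu=\alpha_R-\zeta R\sigma_1$. Here $\beta>0$, and $\nu$ is a positive measure whose support is the set of poles of $R$.
\item[(F2)] For some polynomial $h$ in $1/\zeta$ without constant term, the functional
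\[
\ell(f)=\frac1{2\pi i}\int_\gamma f\ud\zeta+\int fhc\ud\mu
\]
has norm less than $1$ on $\kH$.
\end{itemize}
The model $(\sigma_1,-\zeta)$ is fast, with $R=1$ and $h=0$, because then $\|\ell\|^2=\frac1{2\pi^2}+\frac12$.

\medskip
\noindent\textsl{Observation 1:} In a fast model, $\liminf_n\Phi_n>\frac14$.

\smallskip
\noindent\textsl{Proof of Observation 1:} The functionals $\ell_n(f)=\frac1{2\pi i}\int_\gamma(1+\zeta)^{-n}f\ud\zeta$ are uniformly bounded, since $|1+\zeta|\ge1$ on $\gamma$. They vanish at $\mathbf 1$, so $\ell_{n+1}\circ A=\ell_n$. Hence the vector representing $\ell_0$ lies in $\cF_1$.

Next let $\kappa_k(f)=\int f\zeta^{-k}c\ud\mu$. Expanding \eqref{eq:cauchy} at $z=0$ gives $\kappa_1(\mathbf 1)=-1$ and $\kappa_k(\mathbf 1)=0$ for $k\ge2$. Therefore $\kappa_1\circ(A-I)=0$, and $\kappa_k\circ(A-I)=\kappa_{k-1}$ for $k\ge2$. So for $k\ge1$, the vector representing $\kappa_k$ is a generalized eigenvector of $A^*$ for the eigenvalue $1$, and lies in $\cF_1$. Also $\kappa_k(x)=\kappa_{k+1}(\mathbf 1)=0$.

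It follows that $\ell=\langle\cdot,y\rangle$ with $y\in\cF_1$, $\|y\|<1$, and $\langle x,y\rangle=\ell_0(x)=\frac12$. By Lemma \ref{lem:EF}, $\liminf_n\|(I-E_n(t))x\|\ge1/(2\|y\|)$ for $0<t<1$. Now use \eqref{eq:layer} and Fatou's lemma. \hfill$\square$

\medskip
Given a fast model, take $0<\theta<\frac1{56}$, and $\rho\in(1,2)$ smaller than the moduli of all poles of $R$. Define the \emph{slow} model $(\mu^s,c^s)$ by
\[
\mu^s=\nu+(1-\theta)\beta\sigma_\rho+\theta\beta\sigma_1,\qquad c^s\mu^s=\alpha_R-\zeta R\sigma_\rho .
\]
As $\theta\to0$ and $\rho\to1$, it converges to $(\mu,c)$. In particular we may assume that $\|c^s\|<2$.

\medskip
\noindent\textsl{Observation 2:} In a slow model, $\limsup_n\Phi_n<\frac18$.

\smallskip
\noindent\textsl{Proof of Observation 2:} For $1<|z|<\rho$, the function $k_z(\zeta)=(z-\zeta)^{-1}$ lies in $\kH$. By \eqref{eq:cauchy}, $Ak_z=(1+z)k_z$. For any $r>0$, we thus have $k_z\in\cE_r$ on the non-empty open part of this annulus where $|1+z|<r$. By analyticity, $k_z\in\cE_r$ on the whole annulus. For $1<\rho'<\rho$, it follows that
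\[
\xi:=-\frac1{2\pi i}\int_{|z|=\rho'}k_z\frac{\ud z}{z}=\zeta^{-1}1_{\{|\zeta|>1\}}
\]
lies in $\cE_r$ for every $r>0$. By \eqref{eq:layer}, $H_n\xi\to0$. Since $\|x-\xi\|^2=\theta\beta$, we get $\limsup\Phi_n\le7\theta<\frac18$. \hfill$\square$

\medskip
To return to a fast model, let $\sigma_{\rho,m}$ be the uniform probability measure on the roots of $\zeta^m=\rho^m$. Put $B=B_{\rho,m}$ and $R'=RB$. Define $(\mu',c')$ by
\begin{align*}
\mu'&=\nu+(1-\theta)\beta\sigma_{\rho,m}+\theta\beta\sigma_1,\\
c'\mu'&=\alpha_{R'}-\zeta R'\sigma_1=B\alpha_R-\zeta R\sigma_{\rho,m}-\zeta RB\sigma_1 .
\end{align*}
As $m\to\infty$, we have $B\to1$ on the support of $\nu$, and $B\to0$ uniformly on $\T$. Hence $(\mu',c')$ converges to the slow model.

\medskip
\noindent\textsl{Observation 3:} If $\theta$ is small, $\rho$ is then close enough to $1$, and $m$ is then large enough, the model $(\mu',c')$ is fast.

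\smallskip
\noindent\textsl{Proof of Observation 3:} Only (F2) needs proof. Put $\psi=\chi-hR$ on $\T$, and let $\|\cdot\|_\T$ be the norm of $L^2(\sigma_1)$. In the given fast model, $\T$ contributes $\|\psi\|_\T^2/\beta$ to $\|\ell\|^2$.

For a Laurent polynomial $g$, put $h'=h+(\rho/\zeta)^mg$. For large $m$ this is a polynomial in $1/\zeta$ without constant term. Let $\ell'$ be the corresponding functional in the model $(\mu',c')$. On the new atoms $h'=h+g$. As $m\to\infty$, we have $h'B\to h$ on the support of $\nu$, and $h'B\to-g$ uniformly on $\T$.

Thus the contributions of $J$ and $\nu$ to $\|\ell'\|^2$ tend to their contributions to $\|\ell\|^2$. As $m\to\infty$ and then $\rho\to1$, the remaining contribution tends to
\[
\frac{\|(h+g)R\|_\T^2}{(1-\theta)\beta}+\frac{\|\chi+gR\|_\T^2}{\theta\beta}.
\]
If $\chi+gR=\theta\psi$, then $(h+g)R=-(1-\theta)\psi$, and this expression equals $\|\psi\|_\T^2/\beta$. Since $R$ is continuous and zero-free on $\T$, we can choose the Laurent polynomial $g$ so that $\chi+gR$ is arbitrarily close to $\theta\psi$ in $L^2(\sigma_1)$. Choosing $g$ before $\rho$ and $m$, we obtain $\|\ell'\|<1$. \hfill$\square$

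\medskip
Starting from $(\mu_0,c_0)=(\sigma_1,-\zeta)$, we construct fast models $(\mu_j,c_j)$, with $\mu_j=\nu_j+\beta_j\sigma_1$, and integers $n_0<n_0'<n_1<n_1'<\cdots$. Given the $j$th model, choose $n_j$ with $\Phi_{n_j}>\frac14$. Pass to a nearby slow model with $\rho<1+2^{-j}$, and choose $n'_j$ with $\Phi_{n'_j}<\frac18$. Then pass to a nearby fast model $(\mu_{j+1},c_{j+1})$. By continuity, both passages can preserve the finitely many strict inequalities obtained so far.

We may also arrange that
\[
\|c_j1_\T\|_{L^2(\mu_j)}\le2^{-j},\quad
\|c_{j+1}-c_j\|_{L^2(\nu_j)}\le2^{-j},\quad
\|c_{j+1}\|_{L^2(\nu_{j+1}-\nu_j)}\le2^{1-j}.
\]
The first two bounds are obtained by taking $m$ large at each step. The third norm tends to the first as $m\to\infty$, $\rho\to1$ and $\theta\to0$.

Since $\beta_j\to0$, the measures $\nu_j$ increase to a probability measure $\nu_\infty$. The functions $c_j1_{\operatorname{supp}\nu_j}$ converge in $L^2(\nu_\infty)$ to some $c_\infty$. So the models converge to $(\nu_\infty,c_\infty)$. In this model, $\Phi_{n_j}\ge\frac14$ and $\Phi_{n'_j}\le\frac18$ for all $j$. Finally, the spectrum of its normal part is the union of a segment, a circle and a countable set.
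\end{proof}

\section{Concluding remarks}

For the operator $A$ of Theorem \ref{thm:rankone}, $z-A$ is Fredholm for almost every $z$, so $L(z-A)$ is finite almost everywhere. The integrability in (T1) therefore cannot be weakened to finiteness almost everywhere. We do not claim that the hypothesis of Theorem \ref{thm:main} is necessary.

For the question in \cite{NS}, Theorem \ref{thm:char} gives a necessary and sufficient condition in SOT. In WOT it determines only the largest similarity-invariant class of operators with convergence. By Proposition \ref{prop:weak}, the full class is strictly larger, and we have no intrinsic description of it.

The exponent $\frac12$ in Corollary \ref{cor:classes} ensures that the range of the symbol is thin. We do not know whether any smoothness is needed.

\medskip
\noindent\textbf{Question:} \textsl{Does $|T_\varphi^n|^{1/n}$ converge in SOT for every continuous symbol $\varphi$?}

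\end{document}
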